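\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}_2}
\DeclareMathOperator{\eg}{eg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cro}{cr}

\begin{document}
\title{Hanani-Tutte for Two Poles and the $\ZZ$-Genus of 2-Amalgamations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A drawing of a graph is {\em independently even} if any two edges without a common endpoint cross an even number of times. The {\em $\ZZ$-genus} of a graph is the least genus of an orientable surface that carries such a drawing. A {\em $2$-amalgamation} is a union of two graphs with exactly two common vertices, which we call {\em poles}.

We show that the $\ZZ$-genus of a $2$-amalgamation differs by at most one from the sum of the $\ZZ$-genera of its parts. This answers a question of Schaefer and \v{S}tefankovi\v{c}. The bound follows from an exact formula. The invariant behind that formula also yields a Hanani-Tutte theorem on every closed surface: if each pair of edges that cross oddly shares one of two fixed vertices, then the graph embeds in the surface. Two cannot be replaced by three.
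\end{abstract}

\section{Introduction}

By the strong Hanani-Tutte theorem, a graph with an independently even drawing in the plane is planar. The theorem extends to the projective plane~\cite{PSS09pp} and to the torus~\cite{FPStorus}, but Fulek and Kyn\v{c}l showed that it fails on the orientable surface of genus~$4$~\cite{FKcounter}. So the $\ZZ$-genus $g_0(G)$ is a different parameter from the genus $g(G)$, and facts about the genus need new proofs for $g_0$. The same need arises for the {\em Euler $\ZZ$-genus} $\eg_0(G)$, the least Euler genus of any surface on which $G$ has an independently even drawing.

Schaefer and \v{S}tefankovi\v{c}~\cite{SS13} proved that $g_0$ and $\eg_0$ are additive over blocks. The genus is also additive over $2$-amalgamations up to an error of one, by results of Stahl~\cite{S80} and of Decker, Glover and Huneke~\cite{DGH85}. Schaefer and \v{S}tefankovi\v{c} asked whether the same is true of $g_0$. Our main result says that it is.

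\begin{theorem}\label{thm:main}
If $G$ is a $2$-amalgamation of $G_1$ and $G_2$, then
\begin{align*}
g_0(G_1)+g_0(G_2)-1 &\le g_0(G) \le g_0(G_1)+g_0(G_2)+1,\\
\eg_0(G_1)+\eg_0(G_2) &\le \eg_0(G) \le \eg_0(G_1)+\eg_0(G_2)+2.
\end{align*}
Each of the four bounds is attained.
\end{theorem}

The best earlier result that we know is due to Fulek and Kyn\v{c}l~\cite{FKrank}. They proved both upper bounds, and lower bounds with errors $k+1$ and $2k-1$ in place of $1$ and $0$. Here $k$ counts the components left after deleting the poles, together with the edge between the poles if there is one. We derive Theorem~\ref{thm:main} from an exact formula, Theorem~\ref{thm:exact}. For $\eg_0$ it has the same form as Richter's formula for the Euler genus~\cite{R87}, which refines earlier work of Miller~\cite{M87}.

Two special vertices also appear in the last case in the proof of the strong Hanani-Tutte theorem for radial planarity by Fulek, Pelsmajer and Schaefer~\cite{FPSradial}. In that case, edges cross oddly only if they share the first or the last vertex. The authors detach the edges from these two vertices, apply a weak Hanani-Tutte theorem to what remains, and attach the edges again at the two ends of the cylinder. On a general surface, reattaching costs genus. We compute this cost and show that crossing parities at the two vertices cannot lower it. This gives our second result.

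\begin{theorem}\label{thm:poles}
Let $G$ be drawn on a closed surface $S$, and let $u$ and $w$ be two vertices. Suppose that any two edges cross evenly, unless both are incident to $u$ or both are incident to $w$. Then $G$ embeds in $S$. If $S$ is orientable, the embedding can keep the rotation at every vertex other than $u$ and $w$.
\end{theorem}

With no exceptional vertex this is the weak Hanani-Tutte theorem for surfaces~\cite{CN00,PSS09surf}. With three it is false: in the counterexample of~\cite{FKcounter}, every pair of edges that cross oddly shares one of three vertices.

Both theorems rest on one invariant $\mu$ of a bilinear form on the cycle space. It ignores everything that can be changed at the poles, and it equals the least rank that such changes can reach. The use of ranks is not new. It is present in the work of Mohar~\cite{M89} and of Cairns and Nikolayevsky~\cite{CN00}, and it was developed for the $\ZZ$-genus in~\cite{SS13,FKrank}. Our formula for $\mu$ is in the spirit of the known formulas for minimum rank completions of partial matrices~\cite{CJRW89}.

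\section{Terminology}
\label{sec:terminology}

Graphs are finite and loopless, and parallel edges are allowed. Adding an edge parallel to an existing one changes none of $g$, $\eg$, $g_0$, $\eg_0$. We may therefore assume that the two parts of a $2$-amalgamation have no edge in common.

Surfaces are closed and connected. The Euler genus of a disjoint union of surfaces is the sum of their Euler genera. The intersection form on $H_1(S;\ZZ)$ is nondegenerate and has rank $\eg(S)$. It is alternating if and only if $S$ is orientable.

All vector spaces are over $\ZZ$, and a {\em form} is a symmetric bilinear form. For a form $\Omega$ and subspaces $X,Y$, we write $\rk_\Omega(X,Y)$ for the rank of $\Omega$ on $X\times Y$. We identify edge sets with vectors, and $\delta_v$ is the set of edges at the vertex $v$. The {\em cycle space} $Z=Z(G)$ consists of the vectors orthogonal to every $\delta_v$. A vector {\em avoids} $v$ if it contains no edge at $v$. A form on $Z$ is {\em local at $v$} if it vanishes whenever one of its arguments avoids $v$.

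Two edges are {\em independent} if they have no common endpoint. An {\em edge-vertex switch} pulls an edge $e$ over a vertex $v$, which changes the crossing parity of $e$ with every edge at $v$. For any two plane drawings of $G$, a sequence of switches turns the crossing parities of the independent pairs in one into those in the other.

\section{Forms with Two Poles}
\label{sec:forms}

\subsection{Working with the Cycle Space}
\label{sec:cycle}

Let $D$ be a plane drawing of $G$. A symmetric matrix $A=(a_{ef})$ indexed by the edges {\em represents} $D$ if $a_{ef}\equiv\cro_D(e,f) \pmod 2$ for all independent $e,f$. The other entries are arbitrary. We use the following result.

\begin{theorem}[Fulek, Kyn\v{c}l~\cite{FKrank}]\label{thm:FK}
$\eg_0(G)$ is the least rank of a matrix that represents some plane drawing of $G$, and $2g_0(G)$ is the least rank of such a matrix with zero diagonal.
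\end{theorem}

Call a form on $Z$ {\em admissible} if it is the restriction of $(x,y)\mapsto x^\top Ay$ for a matrix $A$ that represents some plane drawing. The next lemma transfers Theorem~\ref{thm:FK} to the cycle space. Its proof is in Appendix~\ref{app:cycle}.

\begin{lemma}\label{lem:admissible}
\begin{enumerate}[(i)]
\item Let $D$ be any plane drawing of $G$. Every admissible form comes from a matrix that represents $D$. If the form is alternating, the matrix can be chosen with zero diagonal.
\item $\eg_0(G)$ is the least rank of an admissible form, and $2g_0(G)$ is the least rank of an alternating admissible form.
\item The sum of an admissible form and a form local at a vertex is admissible.
\end{enumerate}
\end{lemma}

\subsection{Working with Two Poles}
\label{sec:twopoles}

Fix two vertices $u$ and $w$, the {\em poles}. Let $U\subseteq Z$ consist of the vectors that avoid $u$, let $W\subseteq Z$ consist of those that avoid $w$, and put $K=U\cap W$. Two forms on $Z$ are {\em equivalent} if they agree on $K\times Z$ and on $U\times W$.

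Adding a form that is local at a pole gives an equivalent form. So does adding the form of a symmetric matrix whose nonzero entries all lie at pairs of edges that share a pole.

For a form $\Omega$ on $Z$, let $K^\perp=\{z\in Z:\Omega(z,x)=0\text{ for all }x\in K\}$, and define
\[
\mu(\Omega)=2\rk_\Omega(K,Z)-\rk_\Omega(K,K)+\rk_\Omega(U\cap K^\perp,\;W\cap K^\perp).
\]
Equivalent forms have the same $K^\perp$ and the same three ranks, so they have the same value of $\mu$.

\begin{lemma}\label{lem:lower}
For every form $\Omega$ on $Z$,
\begin{equation}\label{eq:rank}
\rk\Omega=2\rk_\Omega(K,Z)-\rk_\Omega(K,K)+\rk_\Omega(K^\perp,K^\perp).
\end{equation}
In particular, $\rk\Omega\ge\mu(\Omega)$.
\end{lemma}

\begin{proof}
Divide $Z$ by the radical of $\Omega$. The quotient is nondegenerate of dimension $r=\rk\Omega$. The image $\bar K$ of $K$ has dimension $k=\rk_\Omega(K,Z)$, and the image of $K^\perp$ is $\bar K^\perp$, of dimension $r-k$. The subspace $\bar K\cap\bar K^\perp$ is the radical of both $\bar K$ and $\bar K^\perp$. Computing its dimension in these two ways gives
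\[ k-\rk_\Omega(K,K)=r-k-\rk_\Omega(K^\perp,K^\perp). \]
This is~\eqref{eq:rank}. The last term of $\mu$ is at most the last term of~\eqref{eq:rank}.\qed
\end{proof}

Changes at the poles are enough to reach this lower bound.

\begin{lemma}\label{lem:complete}
For every form $\Omega$ on $Z$ there are forms $\Delta_u$ and $\Delta_w$, local at $u$ and at $w$, such that $\Omega+\Delta_u+\Delta_w$ has rank $\mu(\Omega)$. If $\Omega$ is alternating, there are also alternating such forms for which the rank is $2\lceil\mu(\Omega)/2\rceil$.
\end{lemma}

\begin{proof}
Write $Y=K^\perp$, $U'=U\cap Y$, $W'=W\cap Y$ and $K'=K\cap Y=U'\cap W'$. Let $s=\rk_\Omega(U',W')$. Put $b=s$ for the first claim and $b=2\lceil s/2\rceil$ for the second. Fix a nondegenerate form $\langle\cdot,\cdot\rangle$ on $\ZZ^b$, alternating for the second claim.

We first build a form of rank at most $b$ on $Y$ that agrees with $\Omega$ on $U'\times W'$. Let $U''\subseteq U'$ and $W''\subseteq W'$ be the two kernels of the pairing of $U'$ with $W'$. Both contain $K'$, because $\Omega$ vanishes on $K\times Y$. Choose $p_1,\dots,p_s\in U'$ and $q_1,\dots,q_s\in W'$ such that $\Omega(p_i,q_j)=1$ exactly when $i=j$. Then the $p_i$ span a complement of $U''$ in $U'$, and the $q_j$ span a complement of $W''$ in $W'$.

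These $2s$ vectors are independent modulo $U''+W''$. Indeed, suppose that $p+u''=q+w''$, where $p$ is a sum of $p_i$'s, $q$ is a sum of $q_j$'s, $u''\in U''$ and $w''\in W''$. This vector lies in $U'\cap W'=K'\subseteq U''\cap W''$, so $p=q=0$.

Hence there is a linear map $\theta\colon Y\to\ZZ^b$ that vanishes on $U''+W''$ and satisfies $\langle\theta p_i,\theta q_j\rangle=\Omega(p_i,q_j)$: send the $p_i$ to distinct vectors of a basis, and the $q_j$ to the corresponding vectors of the dual basis. The form $\Psi(x,y)=\langle\theta x,\theta y\rangle$ has rank at most $b$, agrees with $\Omega$ on $U'\times W'$, and vanishes on $K'\times Y$.

Next we split the difference $\Delta=\Psi+\Omega|_Y$ between the poles. Write
\[ Y=K'\oplus P\oplus Q\oplus L,\qquad U'=K'\oplus P,\qquad W'=K'\oplus Q. \]
The form $\Delta$ vanishes on $K'\times Y$ and on $P\times Q$. Let $\Delta_w$ consist of its blocks in $(P\oplus L)\times(P\oplus L)$, and let $\Delta_u$ consist of its blocks $Q\times Q$, $Q\times L$ and $L\times Q$. Then $\Delta=\Delta_u+\Delta_w$. Moreover $\Delta_u$ is a form on $Y/U'$, which is a subspace of $Z/U$. Extend $\Delta_u$ to $Z/U$ by zero on a complement; this gives a form on $Z$ that is local at $u$. Extend $\Delta_w$ to $Z/W$ in the same way. Both are alternating if $\Delta$ is.

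The form $\Omega'=\Omega+\Delta_u+\Delta_w$ is equivalent to $\Omega$ and restricts to $\Psi$ on $Y$. By~\eqref{eq:rank} and Lemma~\ref{lem:lower},
\[ \mu(\Omega)\le\rk\Omega'\le\mu(\Omega)-s+b. \]
This proves the first claim. For the second, $\rk\Omega'$ is even because $\Omega'$ is alternating, and $b-s\le1$.\qed
\end{proof}

Let $\nu(G)$ be the least value of $\mu$ on an alternating admissible form. It depends on the choice of poles. Lemmas~\ref{lem:admissible}, \ref{lem:lower} and~\ref{lem:complete} together give the following.

\begin{corollary}\label{cor:mu}
For any choice of poles, $\eg_0(G)$ is the least value of $\mu$ on an admissible form, and $g_0(G)=\lceil\nu(G)/2\rceil$.
\end{corollary}

\section{The $\ZZ$-Genus of a 2-Amalgamation}
\label{sec:amalgam}

Let $G$ be a $2$-amalgamation of $G_1$ and $G_2$ with poles $u,w$. Let $G_i^+$ be $G_i$ with a new edge $uw$. All values of $\nu$ below refer to the poles $u,w$.

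\begin{theorem}\label{thm:exact}
Suppose that each of $G_1$ and $G_2$ contains a path from $u$ to $w$. Then
\begin{align*}
\eg_0(G)&=\min\{\eg_0(G_1^+)+\eg_0(G_2^+),\ \eg_0(G_1)+\eg_0(G_2)+2\},\\
\nu(G)&=\min\{\nu(G_1^+)+\nu(G_2^+),\ \nu(G_1)+\nu(G_2)+2\}.
\end{align*}
Moreover, $\eg_0(G_i)\le\eg_0(G_i^+)$ and $\nu(G_i)\le\nu(G_i^+)$.
\end{theorem}

\begin{proof}
We prove the statements about $\eg_0$. The proof for $\nu$ is the same, with all matrices required to have zero diagonal; Lemma~\ref{lem:admissible}(i) allows this.

Place $u$ and $w$ on a horizontal line, and draw the rest of $G_1$ above the line and the rest of $G_2$ below it. In $G_i^+$, draw the new edge along the line. By Lemma~\ref{lem:admissible}(i) these drawings give all admissible forms.

In a matrix representing the drawing of $G$, an entry between an edge of $G_1$ and an edge of $G_2$ is zero unless the two edges share a pole. Setting all these entries to zero therefore gives an equivalent form. For the same reason, we may set the row and column of the new edge of $G_i^+$ to zero. So in Corollary~\ref{cor:mu} we need only consider
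\begin{itemize}
\item for $G_i$, a matrix $A_i$ that represents the drawing of $G_i$;
\item for $G_i^+$, such a matrix $A_i$ extended by zeros;
\item for $G$, a block diagonal matrix $A_1\oplus A_2$.
\end{itemize}
Fix $A_1$ and $A_2$, and let $m_i$, $m_i^+$ and $m$ be the resulting values of $\mu$ for $G_i$, $G_i^+$ and $G$.

Let $Z_i,U_i,W_i,K_i$ be the four spaces of $G_i$, and let $P_i$ be a path from $u$ to $w$ in $G_i$. The space $Z(G_i^+)$ is spanned by $Z_i$ and the cycle formed by $P_i$ and the new edge. The space $Z(G)$ is spanned by $Z_1\oplus Z_2$ and $P_1+P_2$. A vector of $Z(G_i^+)$ that avoids a pole lies in $Z_i$, and a vector of $Z(G)$ that avoids a pole lies in $Z_1\oplus Z_2$. Thus $G_i^+$ has the same spaces $U_i,W_i,K_i$ as $G_i$, while for $G$ we have
\[ U=U_1\oplus U_2,\qquad W=W_1\oplus W_2,\qquad K=K_1\oplus K_2. \]
It follows that the last two terms of $\mu$ are the same for $G_i^+$ as for $G_i$, and that for $G$ they are the sums of the terms for $G_1$ and $G_2$.

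It remains to compare the first terms. Each edge set $z$ of $G_i$ defines a linear functional $x\mapsto z^\top A_ix$ on $K_i$. Let $F_i$ be the space of functionals defined by $Z_i$, and let $f_i$ be the functional defined by $P_i$. Put $\varepsilon_i=0$ if $f_i\in F_i$, and $\varepsilon_i=1$ otherwise. The rank $\rk(K,Z)$ equals $\dim F_i$ for $G_i$, and it equals $\dim F_i+\varepsilon_i$ for $G_i^+$. For $G$ it is the dimension of the span of $F_1\oplus F_2$ and $(f_1,f_2)$, which is $\dim F_1+\dim F_2+\max(\varepsilon_1,\varepsilon_2)$. Therefore $m_i^+=m_i+2\varepsilon_i\ge m_i$, and
\[ m=m_1+m_2+2\max(\varepsilon_1,\varepsilon_2)=\min\{m_1^++m_2^+,\ m_1+m_2+2\}. \]
Minimizing over $A_1$ and $A_2$ completes the proof.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
If some $G_i$ has no path from $u$ to $w$, then every cycle of $G$ lies in $G_1$ or in $G_2$. Both parameters are then exactly additive, by block additivity~\cite{SS13}.

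Otherwise Theorem~\ref{thm:exact} gives the bounds on $\eg_0$ directly. It also gives
\[ \nu(G_1)+\nu(G_2)\le\nu(G)\le\nu(G_1)+\nu(G_2)+2. \]
By Corollary~\ref{cor:mu}, $2g_0-1\le\nu\le2g_0$ holds for each of the three graphs. Hence
\[ 2g_0(G_1)+2g_0(G_2)-2\le\nu(G)\le 2g_0(G_1)+2g_0(G_2)+2, \]
and the bounds on $g_0(G)=\lceil\nu(G)/2\rceil$ follow.

For sharpness, note that $g_0(K_5)=\eg_0(K_5)=1$. If both parts are $K_5$, then $G$ embeds in the torus~\cite{DGH85}, so both lower bounds are attained. If both parts are $K_5-uw$, then they are planar, and Theorem~\ref{thm:exact} gives $\eg_0(G)=2$. So $g_0(G)\ge1$, and both upper bounds are attained.\qed
\end{proof}

\section{Strong Hanani-Tutte for Two Poles}
\label{sec:strong}

Let $G$ be drawn on $S$ as in Theorem~\ref{thm:poles}. We detach the poles and read off three numbers $\gamma$, $d$ and $a$. We then show that $\eg(S)\ge\gamma+2d+a$, and that this much genus suffices to attach the poles again.

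\subsection{Working with Hubs}
\label{sec:hubs}

Thicken the vertices of the drawing to discs and its edges to bands. This gives a surface with boundary $N$ that retracts onto $G$, together with an immersion of $N$ into $S$. If $S$ is oriented, then so is $N$.

Let $N_0\subseteq N$ be the union of the discs and bands of $G-u-w$. Let $\gamma$ be the Euler genus of the union of closed surfaces obtained by capping the boundary circles of $N_0$. The intersection form of $N_0$ has rank $\gamma$.

An edge from a pole to a vertex of $G-u-w$ is attached to $N_0$ along one of its boundary circles. A {\em hub} is a boundary circle with at least one such edge. The {\em hub graph} $H$ has the poles and the hubs as vertices, and its edges are the edges of $G$ incident to a pole. The order of the edges along a hub is a rotation at this vertex of $H$.

A hub $\varphi$ is {\em mixed} if it is adjacent to both poles. Its rotation then consists of $m_\varphi$ maximal runs of edges to $u$, alternating with $m_\varphi$ maximal runs of edges to $w$. Put
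\[ a=\sum_{\varphi\text{ mixed}}(m_\varphi-1). \]
Finally, let $\Gamma$ be the bipartite graph whose vertices are the components of $N_0$ and the components of $H$. Each hub is an edge of $\Gamma$, joining the two components that contain it. Let $d=\dim Z(\Gamma)$.

\begin{lemma}\label{lem:bound}
$\eg(S)\ge\gamma+2d+a$.
\end{lemma}

\begin{proof}
Let $\Omega_S$ and $\Omega_N$ be the forms on $Z$ induced by the intersection forms of $S$ and $N$. Two curves in $N$ gain extra crossings in $S$ only where bands overlap, and a self-crossing of a band contributes an even number. Hence
\[ \Omega_S(x,y)=\Omega_N(x,y)+\sum_{e\ne f}x_ey_f\cro(e,f) \pmod 2. \]
By assumption, $\cro(e,f)$ is odd only if $e$ and $f$ share a pole. So the two forms are equivalent, and Lemma~\ref{lem:lower} gives $\eg(S)\ge\rk\Omega_S\ge\mu(\Omega_N)$. We estimate the three terms of $\mu(\Omega_N)$. All ranks below refer to $\Omega_N$.

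Since $K=H_1(N_0;\ZZ)$, we have $\rk(K,K)=\gamma$.

Next we show that $\rk(K,Z)\ge\gamma+d$. The class of a hub $\varphi$ lies in $K$ and is orthogonal to $K$. Its product with $z\in Z$ is the parity of the number of edges of $z$ attached to $\varphi$. It therefore suffices to find, for every $C\in Z(\Gamma)$, a vector $z\in Z$ for which this parity is odd exactly at the hubs in $C$. The hubs then give at least $d$ independent functionals on $Z$ that vanish on $K$, in addition to $\gamma$ functionals that are independent on $K$.

To find $z$, choose one edge at each hub in $C$. Every component of $H$ contains an even number of the chosen edges. So the poles have degrees of the same parity, and odd degrees are possible only if the poles lie in one component of $H$. In that case add, modulo~$2$, either an edge $uw$ or two edges from one mixed hub to the two poles. Now both poles have even degree, and the parities at the hubs are as required. Each component of $G-u-w$ receives an even number of edge ends. So we can make all remaining degrees even by adding edges inside these components.

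For the last term, consider a mixed hub with $m=m_\varphi$. Choose one edge from each run, and call these edges $e_1,f_1,\dots,e_m,f_m$ in their order along the hub, with the $e_i$ incident to $u$. For $1\le i<m$, let $x_i$ be the closed curve that leaves $u$ along $e_i$, runs just inside the hub to $e_{i+1}$, and returns to $u$. Define $y_j$ in the same way from $w$, $f_j$ and $f_{j+1}$, slightly deeper inside $N_0$.

These curves miss the graph $G-u-w$. Hence $x_i\in W\cap K^\perp$ and $y_j\in U\cap K^\perp$. The curves $x_i$ and $y_j$ cross once if $i\in\{j,j+1\}$ and are disjoint otherwise. So their products form a triangular matrix of rank $m-1$. Curves $x_i$ and $y_j$ from different hubs are disjoint. The last term of $\mu(\Omega_N)$ is therefore at least $a$.

Altogether, $\mu(\Omega_N)\ge2(\gamma+d)-\gamma+a$.\qed
\end{proof}

The number $a$ also controls the genus of the hub graph. In the next lemma, proved in Appendix~\ref{app:hubs}, each component of $H$ is embedded in a surface of its own.

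\begin{lemma}\label{lem:hubgraph}
\begin{enumerate}[(i)]
\item $H$ embeds, with the given rotations at the hubs, in oriented surfaces of total Euler genus $2\lceil a/2\rceil$.
\item If $a\ge1$, then $H$ embeds, with the given rotations at the hubs up to reversal, in surfaces of total Euler genus $a$, one of which is non-orientable.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:poles}}
\label{sec:proof}

Take an embedding of $H$ from Lemma~\ref{lem:hubgraph}, of total Euler genus $\gamma_H$. Remove a small disc around each hub vertex, and glue the new boundary circle to that hub of $N_0$ so that the edge ends match. Cap the other boundary circles of $N_0$. This embeds $G$ in a union of closed surfaces, one for each component of $\Gamma$. Let $\Sigma$ be their connected sum.

The gluing joins the capped components of $N_0$ and the surfaces of $H$ by one tube for each edge of $\Gamma$. The tubes of a spanning forest of $\Gamma$ form connected sums. Each of the other $d$ tubes adds $2$ to the Euler genus. Hence
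\[ \eg(\Sigma)=\gamma+2d+\gamma_H. \]

\smallskip\noindent
{\bf Case 1: $S$ is orientable.}
Use Lemma~\ref{lem:hubgraph}(i), reading the rotation at each hub in the direction that makes the gluing respect the orientations. Then $\Sigma$ is oriented, and the rotations at the vertices of $G-u-w$ are unchanged. Since $\gamma$ and $\eg(S)$ are even, Lemma~\ref{lem:bound} gives
\[ \eg(\Sigma)=2\lceil(\gamma+2d+a)/2\rceil\le\eg(S). \]
Adding handles to $\Sigma$ turns it into $S$.

\smallskip\noindent
{\bf Case 2: $S$ is non-orientable.}
Use Lemma~\ref{lem:hubgraph}(ii) if $a\ge1$, and Lemma~\ref{lem:hubgraph}(i) if $a=0$. Then $\eg(\Sigma)=\gamma+2d+a\le\eg(S)$. If the inequality is strict, or if $\Sigma$ is non-orientable, then adding zero or more crosscaps turns $\Sigma$ into $S$. So we may assume that $a=0$, that $N_0$ is orientable, and that $\eg(S)=\gamma+2d$.

If $d=0$, then $\Omega_S$ and $\Omega_N$ agree on $K$, where they are alternating of rank $\gamma=\eg(S)$. So $K$ maps onto $H_1(S;\ZZ)$, and the intersection form of $S$ is alternating. This is impossible.

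Hence $d\ge1$, and some hub $\varphi$ lies on a cycle of $\Gamma$. Orient $N_0$ and choose the rotations as in Case~1, but reverse the one at $\varphi$. This does not change $a$, so Lemma~\ref{lem:hubgraph}(i) still embeds $H$ in spheres. The gluing now respects the orientations at every hub except $\varphi$. A closed curve that follows the cycle of $\Gamma$ through $\varphi$ reverses orientation. So $\Sigma$ is non-orientable of Euler genus $\eg(S)$, that is, $\Sigma=S$.\qed

\subsection{Minimal Counterexamples}
\label{sec:minimal}

At a vertex of degree at most three, any two edges are consecutive in the rotation. Exchanging their ends changes their crossing parity and no other. Theorem~\ref{thm:poles} thus has the following consequence.

\begin{corollary}\label{cor:degree}
If $G$ has at most two vertices of degree greater than three and has an independently even drawing on a surface, then $G$ embeds in that surface.
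\end{corollary}

Block additivity shows that a smallest graph with $\eg_0<\eg$ must be $2$-connected~\cite{SS13}. We can go one step further.

\begin{corollary}\label{cor:minimal}
If $\eg_0(G)<\eg(G)$, then $G$ contains a subdivision of a $3$-connected graph $G'$ with $\eg_0(G')<\eg(G')$. Every such $G'$ has at least three vertices of degree greater than three.
\end{corollary}

\begin{proof}
Among the topological minors of $G$ with $\eg_0<\eg$, let $G'$ have the fewest vertices and edges in total. Then $G'$ is simple and non-planar. It is $2$-connected, since both parameters are additive over blocks~\cite{SS13,SB77}.

Suppose that two vertices separate $G'$. Then $G'$ is a $2$-amalgamation of graphs $G_1$ and $G_2$, each of which has a third vertex and a path between the poles. The graphs $G_i$ and $G_i^+$ are smaller topological minors, so $\eg=\eg_0$ holds for each of them. By Richter's formula~\cite{R87}, of which we need only the upper bound,
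\[ \eg(G')\le\min\{\eg(G_1^+)+\eg(G_2^+),\ \eg(G_1)+\eg(G_2)+2\}. \]
By Theorem~\ref{thm:exact} the right side equals $\eg_0(G')$, a contradiction. The last claim follows from Corollary~\ref{cor:degree}.\qed
\end{proof}

\section{Algorithm}
\label{sec:algorithm}

Suppose that we are given $G$ and a rotation at every vertex other than $u$ and $w$. These data determine the oriented surface $N_0$ and its hubs, and hence $\gamma$, $d$ and $a$. By Lemma~\ref{lem:bound} and Case~1 above, the least genus of an orientable embedding that has the given rotations is
\[ \lceil(\gamma+2d+a)/2\rceil. \]
The value stays the same if we allow all drawings as in Theorem~\ref{thm:poles}. To compute it, trace the boundary circles of $N_0$, count the runs on each hub, and apply Euler's formula to $N_0$ and the cycle rank formula to $\Gamma$. This takes linear time.

\section{Open Questions}
\label{sec:open}

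Our results stop at two poles. Archdeacon showed that the genus is not additive up to a constant over $3$-amalgamations~\cite{A86}. We do not know whether the $\ZZ$-genus is. An analogue of Lemma~\ref{lem:complete} for three poles would be the natural first step.

Theorem~\ref{thm:poles} fails for three poles, but in the counterexample of~\cite{FKcounter} some independent edges cross twice. Fulek and Kyn\v{c}l~\cite{FKcounter} ask whether a graph embeds in a surface if it can be drawn there with no crossings between independent edges at all. We do not settle this question.

\appendix

\section{Additional Material for Section~\ref{sec:cycle}}
\label{app:cycle}

\begin{proof}[of Lemma~\ref{lem:admissible}]
We use two kinds of matrices that vanish on $Z\times Z$. The {\em switch matrix} $e\delta_v^\top+\delta_ve^\top$ has the same effect on independent pairs as pulling $e$ over $v$. The matrix $\delta_v\delta_v^\top$ is zero at all independent pairs.

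(i) Suppose that $A$ represents some plane drawing. Adding suitable switch matrices gives a matrix that represents $D$ and defines the same form on $Z$. Since $x^\top Ax=\sum_e a_{ee}x_e$, the form is alternating only if the diagonal is orthogonal to $Z$. In that case the diagonal equals $\sum_{v\in T}\delta_v$ for some vertex set $T$, and adding $\sum_{v\in T}\delta_v\delta_v^\top$ clears it.

(ii) Restriction to $Z$ does not increase the rank, and a matrix with zero diagonal gives an alternating form. So the two minima are at most $\eg_0(G)$ and $2g_0(G)$, by Theorem~\ref{thm:FK}.

Conversely, let $A$ define the admissible form $\Omega$. Choose a projection $\pi$ of the edge space onto $Z$. The matrix $A'=\pi^\top A\pi$ has the same rank as $\Omega$, and it has zero diagonal if $\Omega$ is alternating. The rows of $I+\pi$ are orthogonal to $Z$, so $\pi=I+\sum_v t_v\delta_v^\top$ for some vectors $t_v$. Hence
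\[
A'=A+\sum_v\bigl((At_v)\delta_v^\top+\delta_v(At_v)^\top\bigr)+\sum_{v,v'}(t_v^\top At_{v'})\,\delta_v\delta_{v'}^\top .
\]
The first sum is a sum of switch matrices. So is the part of the second sum with $v\ne v'$, because its terms come in transposed pairs. The terms with $v=v'$ are zero at independent pairs. Thus $A'$ represents a plane drawing, and Theorem~\ref{thm:FK} gives the reverse inequalities.

(iii) A form that is local at $v$ depends only on the intersections of its arguments with $\delta_v$. It therefore extends to a symmetric matrix supported on $\delta_v\times\delta_v$. Such a matrix is zero at all independent pairs.\qed
\end{proof}

\section{Additional Material for Section~\ref{sec:hubs}}
\label{app:hubs}

We use the fact that every even permutation of $m$ points is a product of two $m$-cycles~\cite{B72}.

\begin{proof}[of Lemma~\ref{lem:hubgraph}]
Subdivide each edge $uw$, creating a mixed hub with $m_\varphi=1$. Consecutive edges from a hub to the same pole can be drawn side by side. So it suffices to keep one edge from each run, and one edge at each hub that is not mixed. Hubs that are not mixed now have degree one and can be added at the end. If there is no mixed hub, then $a=0$ and both components of $H$ embed in spheres. So assume that there are $h\ge1$ hubs, all of them mixed, and that the edges at each hub alternate between the poles.

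(i) If $a$ is odd, add an edge to each pole at one hub, raising its $m_\varphi$ by one, and delete these edges at the end. So we may assume that $a$ is even. Let $m=\sum_\varphi m_\varphi=a+h$, and let $e_1,\dots,e_m$ be the edges at $u$. Let $f_i$ be the edge that follows $e_i$ at its hub, and let $e_{\sigma(i)}$ be the edge that follows $f_i$. The permutation $\sigma$ has $h$ cycles and $m-h=a$ is even, so $\sigma$ is even. Hence there are $m$-cycles $\alpha$ and $\beta$ such that $\alpha\sigma\beta$ is the identity.

Use $\alpha$ as the rotation at $u$ and $\beta$ as the rotation at $w$. A facial walk that leaves $u$ along $e_i$ continues along $f_i$, $f_{\beta(i)}$ and $e_{\sigma\beta(i)}$, and then leaves $u$ along $e_{\alpha\sigma\beta(i)}=e_i$. Every facial walk passes through $u$, so there are $m$ faces. The Euler genus of the embedding is $2-(h+2)+2m-m=a$.

(ii) Start with a plane embedding of $K_{2,h}$, in which every hub has $m_\varphi=1$. To raise $m_\varphi$ by one, take consecutive edges $e$ and $f$ at $\varphi$, where $e$ goes to $u$ and $f$ goes to $w$. In the corner between them, draw a copy $e'$ beside $e$ and a copy $f'$ beside $f$. Exchange the ends of $e'$ and $f'$ at $\varphi$ by passing both through a new crosscap in that corner. The rotation now reads $e,f',e',f$. After $a$ such steps we have embedded $H$ in the sphere with $a$ crosscaps.\qed
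\end{proof}

\end{document}
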